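\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Berry Curvature and the Collective Modes of a Condensate Beyond the Single-Band Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berry curvature of an energy band splits the collective modes of a trapped Bose-Einstein condensate. The existing theory requires both the mode frequency and the interaction energy to be small compared with the band gap. We lift both restrictions. For any linear spin-orbit coupling we prove, with an error bound that includes the edge of the cloud, that the Thomas-Fermi dynamics is a sound wave coupled to local Bloch equations. For spin-independent interactions we solve for the modes to all orders in the ratio of trap frequency to gap. With Rashba coupling they are the roots of an explicit quartic. The splitting of surface modes obeys a sharp bound in which the band structure enters only through the gap. For optical lattices, a gradient expansion shows that the splitting measures the Berry curvature of the interacting condensate.
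\end{abstract}

\maketitle

Light-induced gauge fields and spin-orbit coupling allow atoms to be condensed in energy bands whose eigenstates have a nontrivial geometry~\cite{lin,review}. The best known consequence is the anomalous velocity: an atom subject to a force drifts sideways, at a rate set by the Berry curvature~\cite{xiao}. The oscillation frequencies of a trapped cloud can be measured very accurately, so they are a natural place to look for this effect.

Price and Cooper~\cite{pc} added the anomalous velocity to the hydrodynamics of a Bose-Einstein condensate (BEC)~\cite{stringari}. For an isotropic trap $\kappa r^2/2$, and a band minimum with effective mass $M^*$ and Berry curvature $\Omega\hat{\bm z}$, their frequencies solve
\begin{equation}
\omega^2+\frac{m\kappa\Omega}{\hbar}\,\omega=\frac{\kappa K}{M^*},\quad K=l+n_r(2n_r+2l+d).
\label{eq:pc}
\end{equation}
Here $n_r,l,m$ are the radial and angular quantum numbers in $d$ dimensions, with $l=|m|$ for $d=2$. The band gap $E_g$ is assumed to exceed all other energies. The single-band levels of one trapped Rashba particle were later found in Ref.~\cite{pocc}, and the dipole mode of a thermal gas was treated in Ref.~\cite{duine}. The analytical theories of trapped spin-orbit-coupled BECs likewise lock the spin to the local momentum~\cite{martone,chenzhai,ms}. Unlocked spin dynamics has been studied for the uniform gas~\cite{martone,zheng}, for the center of mass~\cite{baocai}, and numerically~\cite{chenpu}.

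This assumption excludes the regime in which the effect is large. For trap frequency $\omega_0$ and chemical potential $\mu$, the relative splitting is at most of order $\hbar\omega_0/E_g=(\hbar\omega_0/\mu)(\mu/E_g)$. Hydrodynamics needs the first factor to be small, and the single-band approximation needs the second to be small.

In this Letter, we obtain the collective modes without a single-band approximation. For spin-orbit-coupled gases we find the Thomas-Fermi dynamics at arbitrary $\hbar\omega_0/E_g$, and prove that the Gross-Pitaevskii (GP) equation converges to it. We solve for its modes, show that Eq.~(\ref{eq:pc}) is their first-order approximation, and derive a sharp bound on the splitting. We illustrate the results for Rashba coupling before giving the proof. We then treat optical lattices, to first order in gradients but at any $\mu/E_g$.

We consider atoms in $d=2$ or $3$ dimensions with finitely many internal states, and
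\begin{equation}
h({\bm p})=\frac{p^2}{2M}+{\bm A}\cdot{\bm p}+B,
\end{equation}
where $A^\alpha$ and $B$ are arbitrary Hermitian matrices. This covers Rashba, Dresselhaus, Weyl and Raman couplings in any Zeeman field. The trap is harmonic, with any anisotropy and typical frequency $\omega_0$. We write $\mu=\hbar\omega_0/2\epsilon^2$, so that the cloud radius is $R=a_0/\epsilon$ with $a_0=\sqrt{\hbar/M\omega_0}$. We measure time in units of $1/\omega_0$, energy in $\hbar\omega_0$, momentum in $\hbar/a_0$ and position in $R$. Density is measured in $2\mu/g$, where $g$ is the spin-independent coupling. The GP equation is then
\begin{equation}
i\partial_t\Psi=\left[h({\bm P})+\epsilon^{-2}(\rho-U)+W(\Psi\Psi^\dagger)\right]\Psi ,
\label{eq:gp}
\end{equation}
with ${\bm P}=-i\epsilon\nabla$, $\rho=|\Psi|^2$ and $U=\frac12-V$. The trap $V$ is a positive quadratic form, equal to $r^2/2$ in the isotropic case. Spin-dependent contact interactions are described by a linear map $W$ on Hermitian matrices, with $\tr O_1W(O_2)=\tr O_2W(O_1)$. We take the Thomas-Fermi limit $\epsilon\to0$ with $h$ and $W$ fixed. The trap frequency, the gap and the spin-dependent mean field may then all be comparable.

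Our main result is that the BEC then obeys
\begin{equation}
\begin{aligned}
&\partial_t\phi+\nabla\cdot(U{\bm v})=0,\\
&i\partial_t\Pi=\left[{\bm A}\cdot{\bm k}+B+U\,W(\Pi),\,\Pi\right],
\end{aligned}
\label{eq:limit}
\end{equation}
where
\[
\phi=-\partial_t\theta,\qquad {\bm k}=\nabla\theta,\qquad {\bm v}={\bm k}+\tr\Pi{\bm A}.
\]
The phase of the condensate is $\theta/\epsilon$, its density is $U+\epsilon\phi$, and $\Pi$ projects onto its local spinor. Convective terms are absent because an atom moves a distance of order $a_0\ll R$ in one period. The spinor need not follow the local momentum ${\bm k}$ adiabatically.

To state this precisely, let $\theta$ and the rank-one projector $\Pi$ be smooth in all of space for $0\le t\le T$, with bounded derivatives. Suppose that they satisfy Eq.~(\ref{eq:limit}) inside the cloud $U\ge0$, up to errors of magnitude at most $\delta\le1$. Define
\[
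\begin{aligned}
&\psi=e^{-i\theta/\epsilon}\Psi,\qquad Q=1-\Pi,\qquad \nu=U+\epsilon\phi,\\
&\bar\rho=\max(\nu,0),\qquad \nu_-=\max(-\nu,0).
\end{aligned}
\]
With $\|\cdot\|$ the $L^2$ norm, the errors in momentum, spin and density are measured by
\begin{equation}
\begin{aligned}
{\cal N}&=\|{\bm P}\psi\|^2+\|Q\psi\|^2+\epsilon^{-2}{\textstyle\int}F,\\
F&=\tfrac12(\rho-\bar\rho)^2+\nu_-\rho .
\end{aligned}
\end{equation}
We prove below that, for small enough $\epsilon$, every smooth, rapidly decaying solution of Eq.~(\ref{eq:gp}) with ${\cal N}(0)\le1$ satisfies
\begin{equation}
{\cal N}(t)\le C\left[{\cal N}(0)+\epsilon^2+\delta^2\right],\qquad 0\le t\le T.
\label{eq:theorem}
\end{equation}
The constant depends only on $T$, $h$, $W$, $V$ and bounds on the first three derivatives of $\theta$ and $\Pi$.

Suitable initial states are easily written down. Take $\psi=\sqrt\rho\,z$ with $zz^\dagger=\Pi$, and let $\rho$ equal $\bar\rho$ with its edge rounded off over $|\nu|<\epsilon^{4/3}$. Then $\|\nabla\sqrt\rho\|^2=O(|\ln\epsilon|)$ and $\int F=O(\epsilon^4)$, so ${\cal N}(0)=O(\epsilon^2|\ln\epsilon|)$.

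Now take a smooth solution of the linearized form of Eq.~(\ref{eq:limit}), with amplitude $\eta$, and cut it off outside the cloud. It has $\delta=O(\eta^2)$, and its density modulation is of order $\epsilon\eta$. By Eq.~(\ref{eq:theorem}), the GP solution reproduces this modulation with relative error
\begin{equation}
O\big(\eta+\epsilon|\ln\epsilon|^{1/2}/\eta\big)
\label{eq:window}
\end{equation}
over any fixed number of periods. This vanishes for $\epsilon|\ln\epsilon|^{1/2}\ll\eta\ll1$, and it is in this sense that the frequencies below are exact.

We first solve the case $W=0$. We place the band minimum at ${\bm p}={\bm 0}$, and let $|n\rangle$ be the eigenstates of $B$, with energies $E_0=0$ and $E_n\ge E_g>0$ for $n>0$. Then ${\bm A}_{00}={\bm 0}$. For a spinor $|0\rangle+\sum_{n>0}c_n|n\rangle$, linearization gives
\begin{equation}
i\partial_tc_n=E_nc_n+{\bm A}_{n0}\cdot{\bm k},\quad
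{\bm v}={\bm k}+2\re\sum_{n>0}{\bm A}_{0n}c_n .
\label{eq:lin}
\end{equation}
For fields varying as $e^{-i\omega t}$, eliminating $c_n$ and $c_n^*$ gives ${\bm v}=S(\omega){\bm k}$, and hence
\begin{align}
&\omega^2\theta+\nabla\cdot\left[U\,S(\omega)\nabla\theta\right]=0,\label{eq:wave}\\
&S_{\alpha\beta}=\delta_{\alpha\beta}-\sum_{n>0}\left[\frac{A^\alpha_{0n}A^\beta_{n0}}{E_n-\omega}+\frac{A^\beta_{0n}A^\alpha_{n0}}{E_n+\omega}\right].\nonumber
\end{align}
The same kernel appears in the treatment of the dipole mode in Ref.~\cite{pc}, where it is expanded to first order in $\omega$. Equation~(\ref{eq:wave}) shows that the unexpanded kernel governs all the modes. Its symmetric part is a dynamical inverse mass $1/M^*(\omega)$. Its antisymmetric part is $i\omega\varepsilon_{\alpha\beta\gamma}\Omega_\gamma(\omega)$, with
\[
\Omega_z(\omega)=i\sum_{n>0}\frac{A^x_{0n}A^y_{n0}-A^y_{0n}A^x_{n0}}{E_n^2-\omega^2}.
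\]
At $\omega=0$ these reduce to the effective mass and the Berry curvature of the band. We assume a stable minimum, $S(0)>0$.

As for a scalar BEC~\cite{stringari,csordas}, the modes in any harmonic trap are polynomials. The linearized equations preserve the space in which $\theta$ and $\phi$ have degree at most $N$, and the $c_n$ have degree at most $N-1$. They conserve the integral over the cloud of
\[
\frac{\phi^2}2+U\Big[\frac{k^2}2+\sum_{n>0}\big(2\re c_n^*{\bm A}_{n0}\cdot{\bm k}+E_n|c_n|^2\big)\Big].
\]
This is positive definite, since the minimum of the bracket over $c_n$ is ${\bm k}\cdot S(0){\bm k}/2$. All frequencies are therefore real, and the modes are complete because polynomials are dense.

For $\omega\ne\pm E_n$, the terms of highest degree in Eq.~(\ref{eq:wave}) give a finite matrix problem for a homogeneous polynomial $\theta_N$,
\begin{equation}
\omega^2\theta_N=\nabla\cdot\left[V\,S(\omega)\nabla\theta_N\right].
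\label{eq:top}
\end{equation}
Conversely, the operator in Eq.~(\ref{eq:wave}) is Hermitian on the cloud for real $\omega$, and does not raise the degree. Any solution of Eq.~(\ref{eq:top}) thus becomes an exact mode once it is orthogonalized to all polynomials of lower degree.

When the trap and $M^*(\omega)$ are isotropic and ${\bm\Omega}=\Omega\hat{\bm z}$, we take $\theta_N$ to be $r^{2n_r}$ times a harmonic polynomial with quantum numbers $l,m$. Equation~(\ref{eq:top}) becomes
\begin{equation}
\omega^2+m\,\Omega(\omega)\,\omega=K/M^*(\omega).
\label{eq:exact}
\end{equation}
Replacing $M^*(\omega)$ and $\Omega(\omega)$ by their static values recovers Eq.~(\ref{eq:pc}).

The surface modes $\theta=(x\pm iy)^l$ require only that the trap and $S$ be symmetric about $\hat{\bm z}$. With $\omega_0$ the radial frequency, they obey
\begin{equation}
\omega^2=l\Big(1-\sum_j\frac{f_j}{1\pm y_j\omega}\Big).
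\label{eq:surface}
\end{equation}
Each excited level supplies two terms, with $y=s/E_n$ and $f=|A^x_{n0}-isA^y_{n0}|^2/2E_n$ for $s=+1$ and $-1$. Stability means that $\sum_jf_j<1$.

Let $\omega_\pm$ be the lowest positive roots. The right side of Eq.~(\ref{eq:surface}) is positive at $\omega=0$, and falls to $-\infty$ at its first positive pole, if it has one. Hence $1\pm y_j\omega_\pm>0$ whenever $f_j>0$. Subtracting the two equations gives the exact splitting,
\begin{equation}
\delta\omega\equiv\omega_+-\omega_-=l\sum_j\frac{f_jy_j}{(1+y_j\omega_+)(1-y_j\omega_-)} .
\label{eq:split}
\end{equation}
This tends to $-l\,\Omega(0)$ for $\omega_\pm\ll E_g$.

Equation~(\ref{eq:split}) implies a general bound. Suppose that $\delta\omega\ge0$; the other case follows from $y_j\to-y_j$. Since $y_j\le1/E_g$, we have $y_j/(1+y_j\omega_+)\le1/(E_g+\omega_+)$. Equation~(\ref{eq:surface}) also gives $\sum_jf_j/(1-y_j\omega_-)=1-\omega_-^2/l<1$. Therefore $\delta\omega<l/(E_g+\omega_+)<l/(E_g+\delta\omega)$. Restoring units,
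\begin{equation}
|\delta\omega|\left(|\delta\omega|+E_g/\hbar\right)<l\,\omega_0^2 .
\label{eq:bound}
\end{equation}
This holds for any number of internal states. In particular, the splitting cannot exceed $\sqrt l\,\omega_0$, whereas Eq.~(\ref{eq:pc}) makes it grow linearly with $l$.

As an example we take the two-dimensional Rashba model of Ref.~\cite{pc}, with ${\bm A}=\lambda(\sigma_y,-\sigma_x)$ and $B=\Delta(1-\sigma_z)$. In physical units, its parameters are $\zeta=\lambda^2M/\Delta<1$, $\chi=\hbar\omega_0/\Delta$, and the interaction strength $G=N_{\rm at}gM/\hbar^2$ for $N_{\rm at}$ atoms. Since $\epsilon=(\pi/4G)^{1/4}$, our limit is $G\to\infty$ at fixed $\zeta$ and $\chi$. Writing $E=2/\chi$ for the dimensionless gap, we find
\[
\frac1{M^*(\omega)}=1-\frac{\zeta E^2}{E^2-\omega^2},\qquad
\Omega(\omega)=-\frac{\zeta E}{E^2-\omega^2}.
\]
The sign of $\Omega(0)$ agrees with Ref.~\cite{pocc}. The frequencies for every $n_r$ and $m$ are then given by
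\begin{equation}
(\omega^2-K)(E^2-\omega^2)+\zeta E\,(KE-m\omega)=0 .
\label{eq:quartic}
\end{equation}
This contains the density modes and a second branch of spin modes, which hybridize when $K\sim E^2$. For a large gap the lower branch obeys
\[
\omega^2=K(1-\zeta)+\frac{m\zeta\omega}{E}-\frac{K\zeta\omega^2}{E^2}+O(E^{-3}).
\]
The first two terms are Eq.~(\ref{eq:pc}). The third shifts the frequency at order $\chi^2$, the same order as the term quadratic in $\Omega$ in the solution of Eq.~(\ref{eq:pc}). That equation is thus correct to first order in $\chi$, but not to second.

For the surface modes $m=\pm l$, Eq.~(\ref{eq:quartic}) has a factor $E\mp\omega$ that is absent from Eq.~(\ref{eq:surface}). Removing it leaves a cubic,
\begin{equation}
(\omega^2-l)(E\pm\omega)+\zeta El=0 .
\label{eq:cubic}
\end{equation}
With the upper sign, its roots are $\omega_+$, $-\omega_-$ and $-\omega_s$, where $\omega_s>E$ is a spin mode with $m=-l$. The roots sum to $-E$, so
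\begin{equation}
\delta\omega=\omega_s-E,\qquad
\delta\omega\left[(E+\delta\omega)^2-l\right]=\zeta El .
\label{eq:rashba}
\end{equation}
The splitting of the density modes therefore equals the shift of the spin resonance. As $\zeta\to1$, the second relation becomes $\delta\omega(\delta\omega+E)=l$. This shows that Eq.~(\ref{eq:bound}) is sharp for every $l$ and every gap.

Spin-dependent interactions make the curvature depend on density. For $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g$ and $g_{\uparrow\downarrow}=g+\delta g$, we have $W(\Pi)=(\delta g/g\epsilon^2)\,{\rm diag}(\Pi_{\downarrow\downarrow},\Pi_{\uparrow\uparrow})$. Equation~(\ref{eq:wave}) still holds, with the gap $2\Delta$ replaced by its local value $2\Delta+\delta g\,\rho({\bm r})$ at fixed $\lambda$ (in physical units). To first order in $\delta g$, a surface mode averages this gap with the weight $U|\nabla\theta|^2\propto(1-r^2)r^{2l-2}$. Equation~(\ref{eq:cubic}) then applies, at fixed $\zeta E$, with
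\begin{equation}
2\Delta\;\to\;2\Delta+\frac{2\,\delta g\,\rho({\bm 0})}{l+2}.
\label{eq:gapl}
\end{equation}

We now prove Eq.~(\ref{eq:theorem}) for general $h$ and $W$. We use the modulated energy method of Brenier~\cite{brenier}, which has been applied to the scalar GP equation in, for example, Refs.~\cite{linzhang,linwu}. The additional difficulties here are the spin-orbit term and the vacuum around the cloud. Below, $C$ denotes constants with the dependence stated after Eq.~(\ref{eq:theorem}).

Let $\tilde{\bm A}={\bm A}-\tr\Pi{\bm A}$ and $b=k^2/2+{\bm A}\cdot{\bm k}+B$. Equation~(\ref{eq:gp}) is equivalent to
\[
i\partial_t\psi=\Big[\frac{P^2}2+\frac{\{{\bm P},{\bm v}+\tilde{\bm A}\}}2+b+\frac{\rho-\nu}{\epsilon^2}+W(\psi\psi^\dagger)\Big]\psi .
\]
Since $\Pi\tilde{\bm A}\Pi=0$, we have $\tilde{\bm A}={\bm\Gamma}+{\bm\Gamma}^\dagger+Q\tilde{\bm A}Q$ with ${\bm\Gamma}=Q{\bm A}\Pi$. It follows that
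\[
\tfrac12\{{\bm P},\tilde{\bm A}\}=\tfrac12({\bm L}\cdot{\bm P}+{\bm P}\cdot{\bm L}^\dagger)+\epsilon Y,
\]
where ${\bm L}=2{\bm\Gamma}+Q\tilde{\bm A}Q$ and $Y$ is the Hermitian part of $-i\nabla\cdot{\bm\Gamma}$. Note that ${\bm L}=Q{\bm L}$. With $w=\psi\psi^\dagger-\bar\rho\,\Pi$ and a constant $\Lambda$, we define
\begin{align}
{\cal E}={}&\tfrac12\|{\bm P}\psi\|^2+\re\langle\psi,{\bm L}\cdot{\bm P}\psi\rangle+\Lambda\|Q\psi\|^2\nonumber\\
&+\epsilon^{-2}{\textstyle\int}F+\tfrac12{\textstyle\int}\tr wW(w).
\label{eq:energy}
\end{align}

This functional is equivalent to ${\cal N}$. Its second term is at most $C\|Q\psi\|\|{\bm P}\psi\|$ in magnitude. For the last term, we use the Hilbert-Schmidt identity $|\psi\psi^\dagger-\rho\Pi|^2=2\rho|Q\psi|^2$. Where $\rho\le2\max\bar\rho$ this is at most $C|Q\psi|^2$, and elsewhere it is at most $2\rho^2\le8(\rho-\bar\rho)^2$. Hence
\begin{equation}
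\|w\|^2\le C\big(\|Q\psi\|^2+{\textstyle\int}F\big).
\label{eq:w}
\end{equation}
We can therefore fix $\Lambda$ large enough that ${\cal N}/4\le{\cal E}\le C{\cal N}$ for all small $\epsilon$.

Because $\partial F/\partial\rho=\rho-\nu$, the equation of motion can be written exactly as
\begin{equation}
i\partial_t\psi=\frac{\delta{\cal E}}{\delta\psi^\dagger}+X\psi,\qquad
X=\tfrac12\{{\bm P},{\bm v}\}+\tilde b ,
\end{equation}
where $\tilde b=b+\bar\rho\,W(\Pi)+\epsilon Y-\Lambda Q$ is Hermitian, bounded and Lipschitz. The first term generates the Hamiltonian flow of ${\cal E}$, so it does not change ${\cal E}$. We may thus compute $d{\cal E}/dt$ at each instant as if $\psi$ obeyed the \emph{linear} equation $i\partial_t\psi=X\psi$. This equation transports $\psi$ with velocity $\epsilon{\bm v}$ and rotates its spin.

For a matrix field $O$, write $\dot O=\partial_tO+\epsilon{\bm v}\cdot\nabla O+i[\tilde b,O]$. The failure of the reference fields to follow this flow is measured by $\dot\Pi$ and by $\gamma=\partial_t\nu+\epsilon\nabla\cdot(\nu{\bm v})$. The errors in Eq.~(\ref{eq:limit}) are at most $\delta$ in the cloud, are locally Lipschitz, and grow at most quadratically with position. They are therefore bounded everywhere by $\delta+C\max(-U,0)$. Using also $\bar\rho-U=\epsilon\phi+\nu_-$, we obtain
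\begin{equation}
|\gamma|\le C\epsilon(\delta+\epsilon+\nu_-),\quad
|\dot\Pi|\le C\min(1,\delta+\epsilon+\nu_-).
\label{eq:res}
\end{equation}
Treating the bounded region $\nu>-1$ and its complement separately gives
\begin{equation}
{\textstyle\int}|\rho-\bar\rho|\le C\big({\textstyle\int}F\big)^{1/2}+{\textstyle\int}F\le C\epsilon\,{\cal N}^{1/2}+\epsilon^2{\cal N}.
\label{eq:l1}
\end{equation}
At $t=0$ this bounds the conserved norm, $\|\psi\|\le C$. Setting ${\cal M}={\cal N}+\epsilon^2+\delta^2$, Eq.~(\ref{eq:res}) then gives $\|\dot\Pi\psi\|^2\le C{\cal M}$. We show that each of the five terms in Eq.~(\ref{eq:energy}) changes at a rate no greater than $C{\cal M}$.

(i) The fields $\xi_\alpha=P_\alpha\psi$ obey $\partial_t\xi_\alpha=-iX\xi_\alpha+s_\alpha$, with $s_\alpha=-\epsilon(\partial_\alpha X)\psi$. Thus $\|{\bm s}\|\le C\epsilon(1+\|{\bm\xi}\|)$, and the first term changes at the rate $\re\langle{\bm\xi},{\bm s}\rangle\le C{\cal M}$.

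(ii) The second term changes at the rate $\re\langle\psi,\dot{\bm L}\cdot{\bm\xi}+{\bm L}\cdot{\bm s}\rangle$. From ${\bm L}=Q{\bm L}$ we have $\dot{\bm L}=Q\dot{\bm L}-\dot\Pi{\bm L}$. The rate is therefore at most
\[
C\big(\|Q\psi\|+\|\dot\Pi\psi\|\big)\|{\bm\xi}\|+C\|Q\psi\|\|{\bm s}\|\le C{\cal M}.
\]

(iii) Differentiating $\Pi^2=\Pi$ gives $\dot\Pi=Q\dot\Pi+\dot\Pi Q$. The third term changes at the rate $-\Lambda\langle\psi,\dot\Pi\psi\rangle\le2\Lambda\|Q\psi\|\|\dot\Pi\psi\|\le C{\cal M}$.

(iv) We have $F=\rho^2/2-\nu\rho+\bar\rho^2/2$, with $\partial_t\rho=-\epsilon\nabla\cdot(\rho{\bm v})$ and $\partial_t\nu=\gamma-\epsilon\nabla\cdot(\nu{\bm v})$. Integration by parts gives
\[
\frac d{dt}\int F=-\epsilon\int F\,\nabla\cdot{\bm v}-\int(\rho-\bar\rho)\gamma .
\]
Now $|\rho-\bar\rho|\nu_-\le F$. By Eqs.~(\ref{eq:res}) and (\ref{eq:l1}), the fourth term changes at a rate at most $C[\epsilon{\cal N}+(\delta+\epsilon){\cal N}^{1/2}]\le C{\cal M}$.

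(v) The matrix $w$ obeys
\[
\partial_tw+\epsilon\nabla\cdot({\bm v}w)+i[\tilde b,w]=-(\gamma\Pi+\nu\dot\Pi)\,{\bf 1}_{\nu>0}.
\]
The right side has norm at most $C(\delta+\epsilon)$. The transport term contributes $-\frac\epsilon2\int(\nabla\cdot{\bm v})\,\tr wW(w)$ to the rate of change of the fifth term. That rate is thus at most $C\|w\|(\|w\|+\delta+\epsilon)$, which is at most $C{\cal M}$ by Eq.~(\ref{eq:w}).

Together these give $d{\cal E}/dt\le C({\cal E}+\epsilon^2+\delta^2)$. Gronwall's inequality yields Eq.~(\ref{eq:theorem}), which completes the proof.

We next turn to optical lattices, with contact interactions of any strength and spin structure. Here we expand to first order in gradients, using an averaged Lagrangian~\cite{whitham,sundaram}. This derivation is asymptotic, and we do not have an error bound like Eq.~(\ref{eq:theorem}) for it. We work in two dimensions, in physical units with $\hbar=1$.

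Let $u(\mu,{\bm k})$ be the periodic part of the nonlinear Bloch wave with chemical potential $\mu$ and crystal momentum ${\bm k}$. We normalize it so that the cell average $\langle u|u\rangle$ is the mean density $\rho$. It makes $\mu\rho$ minus the energy density stationary, and the stationary value is the pressure ${\cal P}(\mu,{\bm k})$. We assume that $u$ is smooth and nondegenerate apart from its phase. We also assume that the ground state lies at ${\bm k}={\bm 0}$, with fourfold or sixfold rotational symmetry and stiffness $D=-\partial_{k_x}^2{\cal P}>0$.

Inserting $\Psi=e^{i\theta}u(\mu,{\bm k})$, with $\mu=-\partial_t\theta-V$ and ${\bm k}=\nabla\theta$, into the GP action gives
\[
{\cal L}={\cal P}(\mu,{\bm k})+\re i\langle u|\partial_t+\hat{\bm v}\cdot\nabla|u\rangle .
\]
Here $\hat{\bm v}$ is the velocity operator, and the derivatives act on $\mu$ and ${\bm k}$. Corrections to $u$ enter only at second order in gradients, because $u$ is a stationary point.

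Through second order in ${\bm k}$, symmetry allows seven gradient terms, each multiplied by a function of $\mu$. The terms $\partial_t\mu$ and $({\bm k}\times\nabla\mu)_z$ are total derivatives. The terms $k^2\partial_t\mu$ and ${\bm k}\cdot\partial_t{\bm k}$ are equivalent after integration by parts, and are cubic in the oscillation amplitude. The terms $\nabla\cdot{\bm k}$ and ${\bm k}\cdot\nabla\mu$ are also equivalent. They are removed by a choice of phase $u\to e^{i\beta(\mu)}u$, which adds $-D\beta'\,{\bm k}\cdot\nabla\mu$ to ${\cal L}$. The only remaining term is $\frac12\sigma({\bm k}\times\partial_t{\bm k})_z$, with
\begin{equation}
\sigma=-2\,{\rm Im}\,\langle\partial_{k_x}u|\partial_{k_y}u\rangle\big|_{{\bm k}={\bm 0}}\equiv\rho\,\bar\Omega(\rho).
\end{equation}
This defines the Berry curvature $\bar\Omega(\rho)$ of the interacting condensate, whose limit as $\rho\to0$ is that of the band. It is a property of the condensate itself, and is distinct from the curvature of its quasiparticles~\cite{tesfaye}.

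Varying the quadratic action gives
\begin{equation}
\omega^2\frac{d\rho}{d\mu}\,\theta+\nabla\cdot(D\nabla\theta)+i\omega(\nabla\sigma\times\nabla\theta)_z=0 ,
\label{eq:lattice}
\end{equation}
with coefficients evaluated at the local chemical potential. The first two terms are the usual lattice hydrodynamics~\cite{kramer}. The third has the form found for chiral plasmons~\cite{song}. In a round trap it equals $\omega m\kappa(d\sigma/d\mu)\theta$, so first-order perturbation theory gives
\begin{equation}
\omega_m-\omega_{-m}=-m\kappa\left\langle\frac{d(\rho\bar\Omega)}{d\rho}\right\rangle ,
\label{eq:general}
\end{equation}
where the average is taken with weight $(d\rho/d\mu)|\theta|^2$. This reduces to the splitting of Eq.~(\ref{eq:pc}) when $\bar\Omega$ is independent of density.

To first order in the density, a surface mode has $\langle\rho\rangle=\rho({\bm 0})/(l+2)$. By Eq.~(\ref{eq:general}), it measures $\bar\Omega$ at the density $2\rho({\bm 0})/(l+2)$. For the Rashba gas, $\bar\Omega=-2\lambda^2/(2\Delta+\delta g\,\rho)^2$, so this agrees with the independent result in Eq.~(\ref{eq:gapl}).

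These results have several experimental consequences. The departures from single-band theory are large when the splitting is large. At $\chi=1$ and $\zeta\to1$, the splittings for $l=1,2,3$ are $0.41$, $0.73$ and $1$ times $\omega_0$, whereas Eq.~(\ref{eq:pc}) gives $0.5$, $1$ and $1.5$. At small $\zeta$ the error has the opposite sign. For $\omega_0/2\pi=150$~Hz, $\chi=1$ and $\zeta=0.1$, Eq.~(\ref{eq:rashba}) gives a quadrupole splitting of $23$~Hz instead of $15$~Hz. It also predicts a spin mode at $323$~Hz, which provides an independent test. In a weak trap, a dependence of $\delta\omega/l$ on $l$ or on the atom number would reveal that interactions have changed the curvature.

In conclusion, we have extended the theory of Berry curvature in collective modes beyond the single-band limit. For spin-orbit-coupled BECs we proved that the mean-field dynamics converges to Eq.~(\ref{eq:limit}), and obtained the spectrum at any ratio of trap frequency to gap, together with a sharp bound on the splitting. The proof concerns oscillations in the amplitude range set by Eq.~(\ref{eq:window}), over fixed times. It does not address damping, or the Bogoliubov eigenvalues at fixed $\epsilon$. For lattices, the gradient expansion identifies $d(\rho\bar\Omega)/d\rho$ as the quantity that the splitting measures at any interaction strength.

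\end{document}
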